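# Universal order-parameter profiles for critical adsorption: the short-distance expansion at two-loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaling functions of critical adsorption and of the extraordinary transition of the Ising model behave as $P_\pm(\zeta)\approx\zeta^{-\beta/\nu}(c_\pm+a_\pm\zeta^{1/\nu}+a'_\pm\zeta^{2/\nu}+b_\pm\zeta^d)$ at small scaled distance $\zeta$. Their expansion in $\epsilon=4-d$ has been known to one-loop order since 1993. We carry each of these terms one order further. The coefficients $c_+$ and $a_+$ are obtained in closed form to order $\epsilon^2$, and $a'_+$ and $b_+$ to order $\epsilon$. Those below $T_c$ follow from exact relations. The two-loop term changes the direct extrapolation of $c_+$ to $d=3$ from $0.72$ to $0.83$, and a constraint from $d=2$ gives $0.85$. The published Monte Carlo value is $0.844(6)$.

## 1. Introduction

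A wall that prefers one component of a near-critical fluid mixture perturbs the order parameter over distances $z$ of the order of the bulk correlation length $\xi$ [1,2]. As $\tau=(T-T_c)/T_c\to0^\pm$, the profile takes the form

$$m(z)\approx M_-|\tau|^\beta P_\pm(z/\xi),$$

with universal functions $P_\pm$. We normalize them by $P_-(\infty)=1$ and use the true correlation length $\xi\approx\xi_0^\pm|\tau|^{-\nu}$. With $\Delta=\beta/\nu$,

$$P_\pm(\zeta\to0)\approx\zeta^{-\Delta}\left(c_\pm+a_\pm\zeta^{1/\nu}+a'_\pm\zeta^{2/\nu}+b_\pm\zeta^d+\dots\right).\tag{1}$$

Diehl and Smock [3] computed $P_\pm$ to one-loop order. Smock, Diehl and Landau [4] extrapolated that result to $d=3$ and compared it with simulations. They give $c_\pm$ and $a_\pm$ to order $\epsilon$, and $a'_\pm$ and $b_\pm$ to order $\epsilon^0$. Later estimates rest on interpolation in the dimension [5], local functionals [6], simulations [7,8] and the conformal bootstrap [9].

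On the analytic side, the critical two-point function has been obtained to order $\epsilon$ [10], and the problem has been reformulated in hyperbolic space [11]. The closest work to ours is that of Giombi and Sun [12]. They evaluated the two-loop vacuum graphs of this surface universality class, but the critical profile only to one loop. We know of no two-loop result for the profile, at or away from $T_c$.

Here we determine the two leading terms of (1) at two-loop order and the next two to order $\epsilon$. Section 2 states the results and Sec. 3 derives them by renormalized perturbation theory. Section 4 contains the extrapolation to $d=3$.

## 2. Results of the $\epsilon$ expansion

Let $C_E$ be Euler's constant and $\zeta_n=\sum_{j\ge1}j^{-n}$. Put $k=2\sqrt3\,{\rm Cl}_2(\pi/3)=3.515861\ldots$, where ${\rm Cl}_2$ is Clausen's function. We find

$$\ln\frac{c_+}{\sqrt2}=\Big(\frac{C_E}2+\frac{\ln2}6-\frac{13}{12}\Big)\epsilon+\Big(\frac{5\pi^2}{36}-\frac{685}{648}-\frac{5k}{108}-\frac{C_E}{108}-\frac{\ln2}{162}\Big)\epsilon^2+O(\epsilon^3),\tag{2}$$

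$$\ln\Big(-\frac{6a_+}{c_+}\Big)=\Big(\frac{19}{18}-\frac{C_E}3\Big)\epsilon+\Big(\frac{2\pi^4}{135}+\frac{4\zeta_3}5-\frac{10\pi^2}{27}+\frac{6569}{4860}-\frac{19C_E}{162}\Big)\epsilon^2+O(\epsilon^3).\tag{3}$$

Numerically, these series are $-0.67920\,\epsilon+0.14128\,\epsilon^2$ and $0.86315\,\epsilon+0.03328\,\epsilon^2$. The next two coefficients are

$$\frac{a'_+}{c_+}=\frac1{36}\Big[1+\Big(\frac{479}{180}-\frac{2C_E}3\Big)\epsilon+O(\epsilon^2)\Big],\qquad
\frac{b_+}{c_+}=-\frac1{120}\Big[1+\Big(\frac{38}9-C_E\Big)\epsilon+O(\epsilon^2)\Big].\tag{4}$$

The first three terms of (1) are contributions to $m(z)$ that are analytic in $\tau$ [3]. The fourth is proportional to the singular bulk free energy $f_\pm|\tau|^{d\nu}$ [13]. With $U=\xi_0^+/\xi_0^-$ one therefore has exactly

$$c_-=U^\Delta c_+,\quad a_-=-U^{\Delta-1/\nu}a_+,\quad a'_-=U^{\Delta-2/\nu}a'_+,\quad b_-=U^{\Delta-d}\frac{f_-}{f_+}\,b_+.\tag{5}$$

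Thus, if $z$ is measured in units of $\xi_0^+|\tau|^{-\nu}$, Eqs. (2) and (3) give the two leading terms to order $\epsilon^2$ on both sides of $T_c$.

The bulk ratios are $U=2^\nu[1+(\pi\sqrt3-3)\epsilon/12+\dots]$ and $f_+/f_-=2^{-d\nu}(1+\epsilon+\dots)$ [4,14]. With them, all values of $c_\pm$, $a_\pm$, $a'_\pm$ and $b_\pm$ in Ref. [4] are recovered, except that $a'_-=+1/72+O(\epsilon)$. The opposite sign printed there is a misprint, since the mean-field profile $\coth(\zeta/2)$ requires $a'_-+b_-=-1/360$.

As a by-product we obtain the critical amplitude defined by $\langle\phi\rangle=a_\phi(2z)^{-\Delta}$, for a field with bulk correlator $r^{-2\Delta}$:

$$a_\phi^2=\frac{36}\epsilon-\frac{248}3+\Big(10\pi^2+16\zeta_3+\frac{3655}{162}\Big)\epsilon+O(\epsilon^2).\tag{6}$$

The first two terms were known [10,12].

## 3. Two-loop calculation

### A. The effective action

We use the $\phi^4$ model with interaction $g_0\phi^4/4!$ and minimal subtraction. Put $\kappa=\epsilon/2$ and write the renormalized coupling as $g=\mu^\epsilon(4\pi)^{d/2}\lambda/\Gamma(1-\kappa)$, with $\mu=1$. This is the $\overline{\rm MS}$ scheme at the scale $\bar\mu=e^{-C_E}$. The fixed point and exponents are [15]

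$$\lambda=\frac\epsilon3+\frac{17\epsilon^2}{81}+\Big(\frac{709}{17496}-\frac{4\zeta_3}{27}\Big)\epsilon^3,\qquad \Delta=1-\frac\epsilon2+\frac{\epsilon^2}{108},\qquad\frac1\nu=2-\frac\epsilon3-\frac{19\epsilon^2}{162}.$$

Let $\varphi=(g/2)^{1/2}\langle\phi\rangle$, and let $t$ be the renormalized temperature. Equation (1) corresponds to

$$\varphi=V^{1/2}z^{-\Delta}\left(1+r_1tz^{1/\nu}+r_2t^2z^{2/\nu}+r_dz^d+\dots\right),\qquad r_d\propto|t|^{d\nu}.\tag{7}$$

Following Ref. [11], we map the half-space to hyperbolic space with metric $d{\bf x}^2/z^2$. At the fixed point this removes the factor $z^{-\Delta}$ and replaces $t$ by $\hat t=tz^{1/\nu}$. The kinetic operator becomes ${\cal D}=-\nabla^2-d(d-2)/4$. No further coupling to the curvature arises at this order [16], as we confirm in Sec. 3D.

For two points define

$$y=\frac{|{\bf x}-{\bf x}'|^2}{4zz'},\qquad u=y(1+y),\qquad w=1+2y,\qquad\Lambda=\ln(1+1/y).$$

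We multiply propagators by $g/\lambda$ and divide the measure of internal integrations by the same factor. That measure is then $u^{1-\kappa}dy/(1-\kappa)$ times an angular average.

Let $G=({\cal D}+v)^{-1}$ with $v=\hat t+\varphi^2$. The two-loop effective action, multiplied by $g/2$, is

$$W=\int\Big[\frac12\varphi{\cal D}\varphi+\frac12\hat t\varphi^2+\frac{\varphi^4}{12}+\frac\lambda4\Omega+\frac{\lambda^2}{16}T^2\Big]-\frac{\lambda^2}{12}Y.\tag{8}$$

Here $T=G({\bf x},{\bf x})+v/\kappa$ is the renormalized tadpole, $\delta\!\int\Omega/\delta v=T$, and $Y$ is the renormalized sunset $\iint\varphi\, G^3\varphi$.

At short distances $G=y^{\kappa-1}+v(y^\kappa-1)/\kappa+T+o(1)$. The angular average of $\varphi({\bf x}')$ is $\varphi+(2y/d)\nabla^2\varphi+\dots$. The region $y<\delta$ therefore contributes to the bare sunset

$$\frac1{1-\kappa}\int\Big\{-\frac{\varphi^2\delta^{2\kappa-1}}{1-2\kappa}-\frac{\delta^{2\kappa}\varphi{\cal D}\varphi}{2\kappa(2-\kappa)}+3\varphi^2\Big[v\,\frac{\delta^{2\kappa}-2\delta^\kappa}{2\kappa^2}+\frac{T\delta^\kappa}\kappa\Big]\Big\}.$$

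Subtracting the subdivergence $3\varphi^2T/\kappa$ and the remaining poles gives

$$Y={\rm f.p.}\iint_{y>\delta}\varphi\, G^3\varphi+\int\Big[-\frac38\varphi{\cal D}\varphi+3\varphi^2\Big(T-\frac v2\Big)\Big].\tag{9}$$

The double integral is now four-dimensional. The finite part, f.p., discards the terms in $1/\delta$, $\ln\delta$ and $\ln^2\delta$.

For constant $v=\ell(\ell+1)$ we need

$$T_n=\frac{\Gamma(n-1+\kappa)\,\Gamma(\ell+2-n-\kappa)}{\Gamma(1-\kappa)\,\Gamma(\ell+n+\kappa)}.\tag{10}$$

$T_0$ is the bare tadpole [11]. Adding $M^2z^2$ to $v$ shifts the squared parallel momentum by $M^2$, so each derivative $-\partial/\partial M^2$ lowers the dimension of the momentum integral by two. The $n$th such derivative of the tadpole, at $M=0$, is $z^{2n}T_n$.

A dot will denote $\partial/\partial v$. The mean-field background has $v=6$, that is $\ell=2$, and there

$$T=11-6\epsilon+O(\epsilon^2),\qquad\dot T=\tfrac{12}5\zeta_2-1+O(\epsilon).$$

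In four dimensions the propagator is $G=-\partial_yq$, where $q=2Q_\ell(w)$ is twice the Legendre function of the second kind. For $\ell=2$,

$$q=(1+6u)\Lambda-3w,\qquad G=1/u+12-6w\Lambda.$$

### B. The integrals

Write $\langle f\rangle$ for $\int_0^\infty f\,dy$ with powers and logarithms of the cutoffs discarded at both ends. Euler's beta integral gives, for $m=0,1,\dots$,

$$\langle y^me^{a\Lambda}\rangle=\binom a{m+1}\big[\psi(m+2)-\psi(m+1-a)\big],\tag{11}$$

where $\psi$ is the digamma function. Expansion in $a$ yields every $\langle y^m\Lambda^n\rangle$. Apart from integrals of rational functions, we also need $\langle\Lambda^n/u\rangle=0$, $\langle\Lambda/(1+y)^2\rangle=1$ and $\langle\Lambda^n/(1+y)\rangle=n!\,\zeta_{n+1}$ for $n\ge1$.

The radial form of $-({\cal D}+6)$ is ${\cal O}=u\partial_y^2+2w\partial_y-4$. Direct differentiation shows that

$$F=24+3/u-w\Lambda/u-(3+24u)\Lambda^2$$

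solves ${\cal O}F=-G^2$. It behaves as $(\ln y+3)/y$ at small $y$ and as $y^{-4}$ at large $y$. Suppose $R$ decays at infinity and $R=R_1\ln y+R_0+o(1)$ at small $y$. Green's identity then gives

$$\langle uG^2R\rangle=-\langle uF\,{\cal O}R\rangle-2R_0-3R_1.\tag{12}$$

Multiplying out the integrands and applying (11), we obtain

$$\begin{aligned}
\sigma&\equiv\langle uG^3\rangle=-17,&\langle uFG\rangle&=-\tfrac{13}5\zeta_2-\tfrac32,\\
S&\equiv\langle yG^3\rangle=\tfrac{432}5\zeta_3-\tfrac{1163}{10},&\langle yFq\rangle&=\tfrac{22}5\zeta_3-\tfrac{27}{10}\zeta_2-\tfrac{21}{20},\\
E&\equiv\langle yG^2q\rangle=\tfrac{48}5\zeta_3-\tfrac{41}5,&\langle q^3/(1+y)\rangle&=6\zeta_4-\tfrac{18}5\zeta_3-\tfrac95,
\end{aligned}\tag{13}$$

together with $\langle q^2\rangle=\frac25\zeta_2-\frac12$. As a check, integrating $\partial_y(yuG^3)$ with the help of Legendre's equation gives $2S-18E-3\sigma=-34$, which (13) satisfies.

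The function $R=\dot G$ has ${\cal O}R=G$, $R_1=1$ and $R_0=\dot T$. Hence (12) yields

$$\dot\sigma=3\langle uG^2\dot G\rangle=\tfrac32-\tfrac{33}5\zeta_2.$$

### C. The amplitudes $c_+$ and $a_\phi$

For constant fields, (9) equals $\varphi^2\Sigma$ per unit volume, with $\Sigma=\sigma+\frac34+3T-\frac32v$. At $v=6$ we have $\Sigma=\frac{31}4$ and $\dot\Sigma=\frac35\zeta_2-3$. Stationarity of (8) at $t=0$ requires

$$V=\tfrac34d(d-2)-\tfrac32\lambda T-\tfrac14\lambda^2\big(3T\dot T-2\Sigma-2V\dot\Sigma\big),$$

with the right side taken at $v=V$. Iteration gives

$$V=6-10\epsilon+\big(10\zeta_2-\tfrac{943}{216}\big)\epsilon^2+O(\epsilon^3).\tag{14}$$

The bulk quantities follow from (8) in flat space. With $L=\ln(v/\bar\mu^2)$, the standard one- and two-loop integrals [17] are

$$T=v(L-1)-\kappa v\big(1-L+\tfrac12L^2\big),\qquad\Sigma=v\big(k-\tfrac{15}2+6L-\tfrac32L^2\big).$$

The sunset on the mass shell equals $-35v/8$ at $L=0$ [17].

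We solve for the spontaneous magnetization at $t=-\bar\mu^2/2$, and for the pole of the propagator at $t=\bar\mu^2$. Scaling then gives

$$\varphi_b^2=\tfrac32\bar\mu^2\Big(\frac{2|t|}{\bar\mu^2}\Big)^{2\beta}\Big[1+\frac\epsilon3+\Big(\frac5{324}+\frac{5k}{54}\Big)\epsilon^2\Big]\qquad(t<0),$$

$$\xi^{-2}=\bar\mu^2\Big(\frac t{\bar\mu^2}\Big)^{2\nu}n_\xi,\qquad n_\xi=1-\frac\lambda2(1+\kappa)+\frac{35}{48}\lambda^2=1-\frac\epsilon6-\frac{139\epsilon^2}{1296}\qquad(t>0).$$

Comparison of (1) with (7) shows that $c_+^2=V\xi^{-2\Delta}/\varphi_b^2$ at equal $|t|$. This is Eq. (2).

The critical inverse propagator in the bulk is $p^2[1-\frac{\lambda^2}{12}(\ln\frac{p^2}{\bar\mu^2}-\frac{13}4)]$ [15]. Fourier transformation gives $g\langle\phi\phi\rangle=\lambda(1-\frac{13}{48}\lambda^2)(r^2/4)^{-\Delta}$. Hence $a_\phi^2=(2V/\lambda)(1+\frac{13}{48}\lambda^2)$, which is Eq. (6).

### D. The coefficient $a_+$

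Every invariant kernel on hyperbolic space has $z^s$ as an eigenfunction, and the eigenvalue is symmetric under $s\to d-1-s$. In four dimensions the angular average of $(z'/z)^s$ is $1/(1+y)$ for both $s=1$ and $s=2$.

Define the eigenvalue $B(s)$ by $\delta T=-B\,\delta v$. Treat $\varphi$ and $v$ as independent arguments of $Y$, and denote the eigenvalues of its second derivatives by $2\Sigma_{\varphi\varphi}$, $2\varphi\Sigma_{\varphi v}$ and $\varphi^2\Sigma_{vv}$.

We linearize $\delta W/\delta\varphi=0$ with $\hat t=tz^s$, $\delta\varphi=r_1\varphi\,\hat t$ and $\delta v=(1+2Vr_1)\hat t$. After using the unperturbed equation, the result is

$$r_1=-\frac{1+{\cal N}}{{\cal A}+2V{\cal N}},\tag{15}$$

$$\begin{aligned}
{\cal A}&=s(d-1-s)+\tfrac23V+\tfrac16\lambda^2\big(\Sigma-\Sigma_{\varphi\varphi}-2V\Sigma_{\varphi v}\big),\\
{\cal N}&=-\tfrac12\lambda B+\tfrac14\lambda^2\big(B^2-T\dot B\big)-\tfrac16\lambda^2\big(\Sigma_{\varphi v}+V\Sigma_{vv}\big).
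\end{aligned}$$

This is to be evaluated at $s=1/\nu$. In the terms of order $\lambda^2$ we may put $s=2$, $d=4$ and $v=6$.

**The bubble.** Equation (10) gives $B(2)=T_1-1/\kappa=-3+\frac94\epsilon$ and $\dot B(2)=\frac12-\frac25\zeta_2$. For the dependence on $s$ we use the expansion of a product of propagators [18]. Let $G_n$ be the propagator with $v=v_n=n(n+1)$. In the present case the expansion reads

$$G^2=\sum_{n=6,8,\dots}\gamma_nG_n,\qquad\gamma_n=2(2n+1)\frac{(v_n-6)(v_n-20)}{(v_n-2)(v_n-12)}.$$

Therefore $\partial_sB=(2s-3)\sum_n\gamma_n[v_n-(s-1)(s-2)]^{-2}$, and partial fractions give

$$\partial_sB(2)=\tfrac{33}4-5\zeta_2,\qquad\partial_sB(4)=\tfrac{11}{72}.\tag{16}$$

At $v=V$ and $s=1/\nu$ we thus have $B=-3+(\frac{17}3\zeta_2-\frac{11}2)\epsilon$.

**One insertion.** Let $H_s=G\,z^sG$, understood as an operator product. Legendre's equation implies $({\cal D}+v)(zz'q)=z^2G$, so

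$$H_2=zz'q.\tag{17}$$

This is an instance of the truncation of vertex integrals found in Ref. [19]. From (9) we obtain

$$\Sigma_{\varphi\varphi}=S+24,\qquad\Sigma_{\varphi v}=-3E-\tfrac32-3B,\qquad\Sigma_{vv}=6D+6K-3\dot B.$$

In the graph $D$ the insertions $z$ and $z^2$ lie on the same line of the sunset. In the graph $K$ they lie on different lines.

**Two insertions on one line.** By (17), $D=\langle uG^2R\rangle$, where $R$ is the convolution of $G$ with $q/(1+y)$. This function has ${\cal O}R=-q/(1+y)$, $R_1=0$ and $R_0=\langle yGq\rangle=\frac12\langle q^2\rangle$. Equation (12) gives

$$D=\langle yFq\rangle-\langle q^2\rangle=\tfrac{22}5\zeta_3-\tfrac{31}{10}\zeta_2-\tfrac{11}{20}.$$

**Two insertions on different lines.** Here $K=z^{-3}\int_{{\bf x}'}G\,H_2H_1$, with pointwise products. The difficulty is that $H_1$ does not truncate. It can, however, be built from (17).

For a boundary point ${\bf X}$, the function $h_{\bf X}=z/(z^2+|{\bf x}_\parallel-{\bf X}|^2)$ is the image of $z$ under an isometry. Hence $G\,h_{\bf X}^2\,G=q\,h_{\bf X}({\bf x})h_{\bf X}({\bf x}')$. Since $z=\pi^{-2}\int d^3X\,h_{\bf X}^2$, integration over ${\bf X}$ gives

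$$H_1=\frac{2zz'q}\rho\arctan\frac\rho{z+z'},\qquad\rho=|{\bf x}_\parallel-{\bf x}'_\parallel|.$$

Put $z=1$ and $z'=e^\theta$. The measure is $\rho^2d\rho\,dz'/(4\pi z'^4)$, and $\rho\,d\rho=2z'dy$ at fixed $z'$. The arctangent becomes $\arccos[\cosh(\theta/2)/\sqrt{1+y}]$. Moreover,

$$\frac1\pi\int d\theta\,\arccos\frac{\cosh(\theta/2)}{\sqrt{1+y}}=\ln(1+y),$$

where the integral extends over the range in which the integrand is real. To see this, note that both sides vanish at $y=0$ and have derivative $2/c$ with respect to $c=\sqrt{1+y}$. Therefore

$$K=\langle Gq^2\ln(1+y)\rangle=\tfrac13\langle q^3/(1+y)\rangle=2\zeta_4-\tfrac65\zeta_3-\tfrac35.$$

**Result.** Collecting terms, we have

$$\Sigma_{\varphi\varphi}=\tfrac{432}5\zeta_3-\tfrac{923}{10},\quad\Sigma_{\varphi v}=\tfrac{321}{10}-\tfrac{144}5\zeta_3,\quad\Sigma_{vv}=12\zeta_4+\tfrac{96}5\zeta_3-\tfrac{87}5\zeta_2-\tfrac{42}5,$$

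$$\begin{aligned}
{\cal A}&=6-\tfrac{25}3\epsilon+\big(\tfrac{20}3\zeta_2+\tfrac{24}5\zeta_3-\tfrac{25439}{3240}\big)\epsilon^2,\\
{\cal N}&=\tfrac12\epsilon+\big(\tfrac{10}9\zeta_2-\tfrac85\zeta_3-\tfrac43\zeta_4+\tfrac{1801}{1080}\big)\epsilon^2.
\end{aligned}$$

Equation (15) then becomes

$$\ln(-6r_1)=\tfrac89\epsilon+\big(\tfrac43\zeta_4+\tfrac45\zeta_3-\tfrac{20}9\zeta_2+\tfrac{24461}{19440}\big)\epsilon^2.$$

Finally, $a_+/c_+=r_1\bar\mu^{2-1/\nu}n_\xi^{-1/(2\nu)}$, which is Eq. (3).

**A check.** A displacement of the wall is the mode $s=-1$, so the denominator of (15) must vanish there. Translating the propagator gives $H_{-1}=-(1/z+1/z')\,\partial_y(yG)/(2v)$. Integration by parts then yields, for this mode,

$$B=-1-(1-\kappa)\frac Tv,\quad\Sigma-\Sigma_{\varphi\varphi}-2v\Sigma_{\varphi v}=\frac52-2\sigma-3v,\quad\Sigma_{\varphi v}+v\Sigma_{vv}=\dot\Sigma-\frac{3T}v.$$

With (14), the coefficient of $\epsilon^2$ in ${\cal A}+2V{\cal N}$ is

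$$\big(\tfrac{20}3-8+\tfrac43\big)\zeta_2+\tfrac1{324}(-943+1156-1242+1029)=0,$$

and the lower orders vanish too. This tests the combinatorial factors in (15), the local terms in (9), and the absence of an additional curvature coupling.

### E. The coefficients $a'_+$ and $b_+$

These terms are degenerate at $d=4$. We separate them by means of the conserved normal stress [13]. In the flat half-space, to one-loop order,

$$\tfrac12(\partial_z\varphi)^2-\tfrac12t\varphi^2-\tfrac1{12}\varphi^4+\tfrac12\lambda\Theta=-W_b(t).\tag{18}$$

Here $W_b$ is the bulk value of $W$ per unit volume, and now $v=t+\varphi^2$. The fluctuation part $\Theta=\int_p(\frac14\partial_z^2-p^2-v)G(p;z,z)$ obeys $\partial_z\Theta=-\frac12T\partial_zv$.

For $v=6/z^2+v_0+v_2z^2$, the bare tadpole is

$$z^{\epsilon-2}\big[T_0-v_0T_1z^2+\big(\tfrac12v_0^2T_2-v_2B_4\big)z^4+\dots\big].$$

The coefficient $B_4$ is the bare value of $B(4)$. The symmetry $B(d)=B(-1)$ and Eq. (16) give $B_4=-\frac16(1-\kappa)T_0+\frac{11}{72}\epsilon$.

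We integrate term by term. No constant of integration appears, because each term of $\Theta$ scales as $z^{n+\epsilon}$ with integer $n$, and momenta $p\sim|t|^{1/2}$ first contribute at order $z^4$. After subtraction of the pole $v^2/(4\kappa)$, we have at $z=1$

$$\Theta=-12-6v_0-\tfrac{17}{24}v_0^2-\tfrac{77}{12}v_2,\qquad v_0=-t,\quad v_2=\tfrac16t^2+12(r_2t^2+r_d).$$

For $t>0$, with $L=\ln(t/\bar\mu^2)$, the two-loop bulk term is

$$W_b=t^2\Big[\frac\lambda8\Big(L-\frac32\Big)-\frac{\lambda\kappa}{16}\Big(L^2-3L+\frac72\Big)+\frac{\lambda^2}{16}(L-1)^2\Big].$$

At the fixed point it must have the form $f_+\bar\mu^4(t/\bar\mu^2)^{d\nu}+f_0t^2$. Matching powers of $L$ gives $f_+=-\frac14(1+\frac{19}{12}\epsilon)$ and $f_0=\frac14+\frac13\epsilon$.

Now insert (7) into (18). The orders $t^0$ and $t^1$ reproduce $V=6-10\epsilon$ and $r_1=-\frac16(1+\frac89\epsilon)$, which checks $\Theta$. The analytic term of order $t^2$ and the nonanalytic term give, respectively,

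$$\big(5-\tfrac{103}{36}\epsilon\big)r_2=\tfrac7{72}+\tfrac{77}{648}\epsilon+\frac{f_0}V,\qquad\big(5-\tfrac{115}{36}\epsilon\big)Vr_d=f_+\bar\mu^4\Big(\frac t{\bar\mu^2}\Big)^{d\nu}.$$

Thus $r_2=\frac1{36}(1+\frac{419}{180}\epsilon)$. The conversions $a'_+/c_+=r_2\bar\mu^{4-2/\nu}n_\xi^{-1/\nu}$ and $b_+/c_+=r_d\xi^d$ lead to Eq. (4).

## 4. Comparison with Monte Carlo results

We extrapolate the logarithms (2) and (3) in two ways. The first is simply to set $\epsilon=1$. The second, in the spirit of Ref. [5], adds the next power of $\epsilon$ with a coefficient fixed by the exact result for $d=2$.

In two dimensions $c_+=0.8031$ [5,20] and $a_+/c_+=-\frac12$. The latter value follows from first-order perturbation by the energy density, with coupling $1/(2\pi\xi)$. The critical spin–energy correlator gives

$$\frac{\delta m}m=-\frac z{2\xi}\int_1^\infty\Big(\frac w{\sqrt{w^2-1}}-1\Big)dw=-\frac z{2\xi}.$$

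The estimates for $d=3$ are as follows.

| | one loop | two loops | one loop with $d=2$ | two loops with $d=2$ |
|---|---|---|---|---|
| $c_+$ | 0.717 | 0.826 | 0.874 | 0.850 |
| $a_+/c_+$ | −0.395 | −0.408 | −0.338 | −0.371 |

The simulations of Ref. [7] give $c_+=0.844(6)$. Reference [4] obtained $0.866\pm0.07$ from simulations and quoted a theoretical estimate of about $0.95$. In both of our schemes the two-loop term reduces the deviation from Ref. [7] by a factor of about five or more. The spread between the schemes also shrinks, for both quantities.

With $U=1.896(10)$, $\Delta=0.518$ and $1/\nu=1.587$ [21], the last column and Eq. (5) give

$$c_+\simeq0.85,\qquad a_+\simeq-0.32,\qquad c_-\simeq1.18,\qquad a_-\simeq0.16.$$

The value of $c_-$ agrees with the Monte Carlo result $1.22\pm0.08$ of Ref. [4]. We know of no simulation that has determined $a_\pm$. These numbers are extrapolations of asymptotic series and carry no controlled error bounds.

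The series (6) is less useful numerically. Unlike $c_+$, it contains the poorly convergent expansion of $1/\lambda$. Padé approximants constrained at $d=2$ give $a_\phi\simeq2.74$, which is no closer to the accepted value $2.60$ [8,9] than the one-loop estimate $2.71$ [12]. The first-order corrections in (4) are large, and we do not extrapolate them.

## 5. Concluding remarks

We have extended each of the four terms in the short-distance expansion of the critical adsorption profiles by one order in $\epsilon$. The amplitude of the algebraic decay and its leading temperature correction are now known in closed form at two-loop order. The calculation reproduces the earlier one-loop coefficients and satisfies the translation identity at order $\epsilon^2$. For $c_+$ it removes most of the gap between the $\epsilon$ expansion and the simulations.

We have not obtained the $\epsilon^2$ term of $P_\pm$ at intermediate and large $\zeta$. That requires the sunset graph in the full off-critical background, where the hyperbolic symmetry is lost. In particular, the amplitude of the exponential tail is still known only to first order.
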